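\documentclass{amsart}
\usepackage{amssymb}

\title[Sharp exponential gap estimates]{Sharp exponential gap estimates for nonsymmetric elliptic operators on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ray}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\maketitle
\setcounter{secnumdepth}{1}
\setcounter{section}{-1}

\section{\bf Introduction}

The theorem of Andrews and Clutterbuck [AC] states that on a bounded convex domain of diameter $D$ the first two Dirichlet eigenvalues of a Schr\"odinger operator with convex potential differ by at least $3\pi^2/D^2$. Wolfson [W] extended their method, as developed further by Ni [N1], to the nonsymmetric operators
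\begin{equation}\label{L}
Lu=\Delta u-B\cdot\nabla u-cu .
\end{equation}
Here we prove an explicit gap estimate for these operators, with no structural assumption on $B$, and we find the asymptotic size of the best possible estimate.

The Dirichlet problem $Lu=-\lambda u$ has a real simple principal eigenvalue $\lambda_0$ with a positive eigenfunction $u_0$. The remaining eigenvalues may be complex, and they satisfy $\Real\lambda>\lambda_0$; see [BNV], [N2]. The main theorem of [W] concerns a smooth strictly convex domain $\Omega$, with $B\in C^3$ and $c\in C^2$. It assumes that the one-form $\beta$ dual to $B$ obeys $|d\beta|\le K\dist(\cdot,\partial\Omega)$. The conclusion is that $\Real\lambda-\lambda_0$ exceeds one quarter of the gap of $-d^2/ds^2-\sigma|s|$ on $[-\frac D2,\frac D2]$. The constant $\sigma$ depends on $K$, on derivatives of the coefficients, and on the unknown function $u_0$.

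Throughout, $\Omega\subset\R^n$ is any bounded convex open set, and $B$, $\dv B$ and $c$ are real, bounded and measurable. Put
$$
q=c-\tfrac12\dv B,\qquad V=q+\tfrac14|B|^2 .
$$
The coefficients enter our estimates through a single number. This is any $M\ge0$ for which there is a bounded convex function $W$ with
\begin{equation}\label{hyp}
W\le q\le V\le W+M\quad\text{on }\Omega .
\end{equation}
Such a number always exists: one may take $W=\inf q$ and $M=\osc q+\frac14\sup|B|^2$.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded convex domain of diameter $D$, and let $M$ be as in \eqref{hyp}. Every Dirichlet eigenvalue $\lambda\ne\lambda_0$ of $L$ satisfies
$$
\Real\lambda-\lambda_0\ \ge\ \frac{3\pi^2}{D^2}\,e^{-D\sqrt M}.
$$
\end{thm}

There is no condition on $d\beta$, and the bound is independent of $u_0$, of the shape of $\Omega$ and of the dimension. For $M=0$ it is the sharp bound of [AC]. The next theorem shows that the coefficient of $D\sqrt M$ is sharp as well, and it identifies the following term. Let $G_n(k)$ be the infimum of $D^2(\Real\lambda-\lambda_0)$ over all bounded convex $\Omega\subset\R^n$, all $L$ satisfying \eqref{hyp} with $D\sqrt M=k$, and all eigenvalues $\lambda\neq\lambda_0$.

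\begin{thm}\label{asym}
For each $n\geq 1$, as $k\to\infty$,
$$
\log G_n(k)=-k+3\Big(\frac{\pi^2k}{2}\Big)^{1/3}+O_n(\log k).
$$
\end{thm}

Thus, up to a power of $k$, the best bound in each dimension is the gap of a Sturm--Liouville problem, namely a square double well. In view of [AC] one would hope for the exact comparison $G_n=G_1$. It holds only when $k=0$.

\begin{thm}\label{strict}
If $n\ge2$ and $k>0$, then $G_n(k)<G_1(k)$.
\end{thm}

Two special cases are treated in Section 3. If $\dv B=0$ and $c$ is convex, the gap is at least $3\pi^2D^{-2}\exp(-\frac12D\sup|B|)$, and for $n\ge2$ the exponent is sharp within this class. If $V$ is convex, the gap is at least $3\pi^2D^{-2}\exp(-\frac14D^2\sup|d\beta|)$. For $d\beta=0$ this is the theorem of [W] on the Bakry--\'Emery Laplacian.

For symmetric operators with nonconvex potentials, lower bounds for the gap were given by Kirsch and Simon [KS1], [KS2], by Yau [Y1], [Y2], and by Borisov and Veseli\'c [BV]. In particular, bounds with the tunnelling exponent on the line go back to [KS1]. For nongradient drifts on convex domains, [W] is the closest result known to us. Our proof uses the theorem of [AC] in the range $D\sqrt M\le\frac72$. Other borrowed ideas are credited where they occur.

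\section{\bf The method of overlaps}

Put $A=\frac12B$, so that $L=(\nabla-A)^2-V$. The operator $-L$ is defined on $H^1_0(\Omega)$ by the form
\begin{equation}\label{form}
\int_\Omega \nabla u\cdot\nabla\bar v+A\cdot(\bar v\nabla u-u\nabla\bar v)+qu\bar v .
\end{equation}
For $v=u$ its real part is $\int|\nabla u|^2+q|u|^2$. Passing from $L$ to $e^{-\phi}Le^{\phi}$ preserves $V$ and the spectrum. It replaces $A$ by $A-\nabla\phi$ and $q$ by
\begin{equation}\label{gauge}
q_\phi=V-|A-\nabla\phi|^2 .
\end{equation}

We first reduce to smooth data.

\begin{lem}\label{approx}
Let $\Omega_j\subset\Omega$ be convex domains which eventually contain each compact subset of $\Omega$. Let $L_j$ be operators on $\Omega_j$ with uniformly bounded data $A_j,q_j$, where $A_j\to A$ almost everywhere and $q_j\to q$ weak-$*$. Then the eigenvalues of $L_j$ converge to those of $L$, with multiplicity, and the principal eigenvalues converge.
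\end{lem}

\begin{proof}
Extend functions by zero and fix a large constant $C$. If $f_j\rightharpoonup f$ in $L^2$, then by \eqref{form} the functions $(C-L_j)^{-1}f_j$ are bounded in $H^1_0(\Omega)$. Testing against $C_c^\infty(\Omega)$ shows that their only weak limit point is $(C-L)^{-1}f$. By Rellich's theorem they converge to it in $L^2$. Hence these compact resolvents converge in norm, which gives the first assertion. The second follows because the principal eigenvalue is the least real eigenvalue and is bounded below by $\inf q_j$.
\end{proof}

Mollifying $A$, $q$ and $W$ preserves convexity of $W$, and by Jensen's inequality it preserves \eqref{hyp}. We may also exhaust $\Omega$ by smooth strictly convex domains. So in proving lower bounds for the gap \emph{we assume that $\Omega$ is smooth and strictly convex, of diameter at most $D$, and that $A,q,W$ are smooth on $\bar\Omega$.}

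Let $H=-\Delta+W$ with Dirichlet conditions, let $\E$ be its quadratic form, and let $P_t=e^{-tH}$. Norms and inner products are those of $L^2$.

\begin{defn}
The \emph{overlap constant} of $(\Omega,W)$ at time $t$ is
$$
\Theta(t)=\inf\ \langle g,P_th\rangle\, e^{\frac t2(\E(g)+\E(h))},
$$
the infimum being over nonnegative $g,h\in H^1_0(\Omega)$ with $\|g\|=\|h\|=1$.
\end{defn}

This constant involves only the symmetric operator $H$, and it does not change when a constant is added to $W$. The following theorem is the only place where we deal with the drift when $D\sqrt M$ is large.

\begin{thm}\label{reduction}
Let $\lambda\neq\lambda_0$ be an eigenvalue of $L$ and put $\gamma=\Real\lambda-\lambda_0$. Then
$$
e^{\gamma t}-1\ \ge\ \Theta(t)\,e^{-Mt}\qquad\text{for all }t>0 .
$$
\end{thm}

The idea is to attach a test function to each of the two nodal regions of an eigenfunction. The gap of a nonsymmetric operator can be attained at a nonreal eigenvalue [BM], and then the nodal regions move periodically in time. We therefore use the following standard result [He]. If $N(x,\tau)$ is smooth and $T$-periodic in $\tau$, there are $\mu\in\R$ and smooth $T$-periodic functions $v,v^*$ with
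$$
\partial_\tau v-Lv+Nv=\mu v,\qquad -\partial_\tau v^*-L^*v^*+Nv^*=\mu v^* ,
$$
which are positive in $\Omega$ and vanish on $\partial\Omega$ with nonzero normal derivative. The functions $g=\sqrt{vv^*}$ and $S=\frac12\log(v/v^*)$ are then smooth up to the boundary. A bar over a function of $\tau$ will denote its average over a period.

The next lemma is a form of the variational identities of Donsker--Varadhan [DV] and Holland [Ho]. Related identities for drifts and for periodic problems appear in [LL] and [LLPZ].

\begin{lem}\label{identity}
The norm $\|g(\cdot,\tau)\|$ is independent of $\tau$. If it equals $1$, then for every $\phi\in C^\infty(\bar\Omega)$,
$$
\overline{\int_\Omega|\nabla g|^2+(q_\phi+N)g^2}\ \le\ \mu .
$$
\end{lem}

\begin{proof}
Substitute $v=ge^S$ and $v^*=ge^{-S}$, and divide the two equations by $v$ and $v^*$. Their sum and difference give
\begin{gather}
-\Delta g+(q_S+N+\partial_\tau S)g=\mu g,\label{sum}\\
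\partial_\tau(g^2)+2\dv\big(g^2(A-\nabla S)\big)=0.\label{diff}
\end{gather}
The first assertion follows from \eqref{diff}. By \eqref{gauge},
$$
q_S-q_\phi=2(A-\nabla S)\cdot\nabla(S-\phi)+|\nabla(S-\phi)|^2 .
$$
Dropping the last term and using \eqref{diff}, we get
$$
\int_\Omega(q_S-q_\phi+\partial_\tau S)g^2\ \ge\ \frac d{d\tau}\int_\Omega(S-\phi)g^2 .
$$
The right side has average zero. Now multiply \eqref{sum} by $g$, integrate and average.
\end{proof}

For $N=0$ we may take $v=u_0$ and $v^*=u_0^*$, the principal eigenfunction of $L^*$. Write $S_0$ for the corresponding function $S$. By \eqref{sum}, the Dirichlet operator
$$
H_*=-\Delta+q_{S_0}-\lambda_0
$$
annihilates the positive function $\sqrt{u_0u_0^*}$. Its lowest eigenvalue is therefore $0$. Let $\E_*$ be its form, let $Q_t=e^{-tH_*}$, and let $E_0<E_1$ be the first two eigenvalues of $H$. Since $q_{S_0}\le V\le W+M$, we have
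\begin{equation}\label{domination}
\lambda_0\le E_0+M,\qquad Q_th\ge e^{(\lambda_0-M)t}P_th\quad\text{for }h\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $Lu=-\lambda u$, let $\omega=\operatorname{Im}\lambda$, and take $u$ real if $\omega=0$. The function $w=\Real(e^{-i\omega\tau}u)$ is periodic in $\tau$ (with any period if $\omega=0$), and
$$
\partial_\tau w-Lw=(\Real\lambda)\,w .
$$
It takes both signs, because $\int uu_0^*=0$. Its zero set has measure zero. Indeed, otherwise $\{u=0\}$ would have positive measure, and $u$ would vanish to infinite order at a point of density, contrary to unique continuation [Ar].

Fix a smooth nondecreasing $\chi$ which vanishes exactly on $(-\infty,0]$. For $j\ge1$ apply Lemma \ref{identity} with $N_\pm=j\chi(\mp w)$. This gives $\mu_\pm$, $v^*_\pm$ and normalized functions $g_\pm$. By Kato's inequality, $w_\pm=\max(\pm w,0)$ satisfies $\partial_\tau w_\pm-Lw_\pm\le(\Real\lambda)w_\pm$ weakly. Moreover $N_\pm w_\pm=0$. Integrating against $v_\pm^*$ over a period gives $\mu_\pm\le\Real\lambda$. The lemma with $\phi=0$ and with $\phi=S_0$ now yields
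\begin{equation}\label{energies}
\overline{\E(g_\pm)}+\overline{\textstyle\int N_\pm g_\pm^2}\le\lambda_0+\gamma,\qquad \overline{\E_*(g_\pm)}\le\gamma .
\end{equation}

We claim that $\overline{\langle g_+,g_-\rangle}\to0$ as $j\to\infty$. For fixed $\e>0$, \eqref{energies} shows that $g_\pm\to0$ in $L^2$ on $\{\mp w\ge\e\}$. The functions $g_\pm$ are also bounded in $L^\infty_\tau L^2_x\cap L^2_\tau H^1_x$, hence in space-time $L^p$ for some $p>2$. So the contribution of $\{|w|<\e\}$ tends to zero with $\e$, uniformly in $j$. This proves the claim.

Since $\langle g_++g_-,(1-Q_t)(g_++g_-)\rangle\ge0$, we have
$$
\langle g_+,Q_tg_-\rangle\le\langle g_+,g_-\rangle+1-\tfrac12\langle g_+,Q_tg_+\rangle-\tfrac12\langle g_-,Q_tg_-\rangle .
$$
Jensen's inequality for the spectral measure gives $\langle g_\pm,Q_tg_\pm\rangle\ge e^{-t\E_*(g_\pm)}$. On the other hand, by \eqref{domination},
$$
\langle g_+,Q_tg_-\rangle\ge e^{(\lambda_0-M)t}\,\Theta(t)\,e^{-\frac t2(\E(g_+)+\E(g_-))}.
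$$
Average in $\tau$, use convexity of the exponential and \eqref{energies}, and let $j\to\infty$. The result is $\Theta(t)e^{-(M+\gamma)t}\le1-e^{-\gamma t}$.
\end{proof}

It remains to estimate $\Theta$. We will do so by comparing the heat kernel of $H$ with heat kernels of intervals, and then apply Theorem \ref{reduction} at $t=D/(2\sqrt M)$.

\section{\bf The gap theorems for general drifts}

\subsection{Heat kernels of intervals}

Fix $R>0$ and $\alpha\in[-R,R)$. Let $K_t$ and $K_t^\alpha$ be the Dirichlet heat kernels of $d^2/ds^2$ on $(-R,R)$ and on $(\alpha,R)$. Let $\Gamma(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$. Part (1) below is the total positivity of Karlin and McGregor [KM].

\begin{lem}\label{interval}
\begin{enumerate}
\item If $\sigma_1<\sigma_2$, then $K_t(s,\sigma_2)/K_t(s,\sigma_1)$ is nondecreasing in $s$.
\item For $\sigma\in(\alpha,R)$, the ratio $K^\alpha_t(s,\sigma)/K_t(s,\sigma)$ is nondecreasing in $s\in(\alpha,R)$.
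\item If $t\le2R^2$ and $s,s'\in[0,R)$, then
$$
\frac{K_t(-s,s')}{K_t(s,s')}\ge2\Big(\frac{2R^2}t-1\Big)e^{-R^2/t}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
If $v_1,v_2$ solve the heat equation, then $v_1(s_1)v_2(s_2)-v_1(s_2)v_2(s_1)$ solves the heat equation in two variables and vanishes for $s_1=s_2$. For (1), take Dirichlet solutions on $(-R,R)$ with nonnegative data concentrated near $\sigma_1$ and $\sigma_2$. For (2), take the Dirichlet solutions on $(-R,R)$ and on $(\alpha,R)$ with the same nonnegative data, concentrated near $\sigma$. The determinant is then nonnegative on the parabolic boundary of the triangle $-R<s_1<s_2<R$, respectively $\alpha<s_1<s_2<R$. The maximum principle and passage to point masses give (1) and (2).

The ratio in (3) is symmetric in $s,s'$ and equals $K_t(s,-s')/K_t(s,s')$. By (1) it is nonincreasing in each variable, so it is at least its limit as $s=s'\to R$. Put $\Phi(z)=\sum_{j\in\mathbb Z}\Gamma(z+4jR)$, which is even about $0$ and about $2R$. For $s=s'=R-\xi$ the method of images shows that the ratio is
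$$
\frac{\Phi(2R-2\xi)-\Phi(2R)}{\Phi(0)-\Phi(2\xi)}\ \longrightarrow\ \frac{\Phi''(2R)}{-\Phi''(0)}\qquad(\xi\to0).
$$
The Fourier series of $\Phi$ shows that $-\Phi''(0)>0$. Since $\Gamma''(z)=\frac1{2t}(\frac{z^2}{2t}-1)\Gamma(z)$ is nonnegative for $|z|\ge2R$, we have $\Phi''(2R)\ge2\Gamma''(2R)$ and $-\Phi''(0)\le-\Gamma''(0)$. This gives (3).
\end{proof}

\subsection{A four-point comparison}

Let $p_t$ be the kernel of $P_t$. For open sets $\Omega_\pm\subset\Omega$, let $P^\pm_t$ be the Dirichlet semigroups of $-\Delta+W$ on $\Omega_\pm$, with kernels $p_t^\pm$. The following proof is a four-point variant of the maximum principles of Korevaar [Ko] and of [AC].

\begin{prop}\label{four}
Let $R>D/2$, and suppose that either $\alpha=-R$ or $0\le\alpha<\frac12\dist(\Omega_+,\Omega_-)$. Let $x,x'\in\Omega_+$ and $y,y'\in\Omega_-$, and put $s=\frac12|x-y|$, $s'=\frac12|x'-y'|$. Then
$$
p_t(y,x')\,p_t(x,y')\ \ge\ \bigg(\frac{K_t(-s,s')}{K^\alpha_t(s,s')}\bigg)^2p^+_t(x,x')\,p_t^-(y,y').
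$$
\end{prop}

\begin{proof}
We may assume that $W\ge0$ and, by exhaustion, that $\Omega_\pm$ are smooth. Fix $s'<\sigma'<\sigma<R$. Take nonzero nonnegative $g_0\in C_c^\infty(\Omega_+)$ and $h_0\in C_c^\infty(\Omega_-)$, supported so near $x'$ and $y'$ that any point of one support is within $2\sigma'$ of any point of the other. For $\e,\delta>0$ and $0\le\tau\le t$ put
\begin{gather*}
g=P^+_\tau g_0,\qquad h=P_\tau^-h_0,\qquad a=P_\tau g_0+\e,\qquad b=P_\tau h_0+\e,\\
\varphi=\log K_{\tau+\delta}(\cdot,\sigma),\qquad\psi=\log K^\alpha_{\tau+\delta}(\cdot,\sigma).
\end{gather*}
Then $a\ge g$ and $b\ge h$, and $a,b$ are supersolutions of $\partial_\tau-\Delta+W$. Lemma \ref{interval} gives
\begin{equation}\label{slopes}
\psi'(s)\ge\varphi'(s)\ge-\varphi'(-s).
\end{equation}
For $m\in\R^n$, a unit vector $e$, and $|\zeta|\le s$, write
$$
x=m+se,\qquad y=m-se,\qquad z_1=m+\zeta e,\qquad z_2=m-\zeta e .
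$$
Wherever $g(x)h(y)>0$, the points $z_1,z_2$ lie in $\Omega$ by convexity, and we define
$$
Z=\log\frac{a(z_1)b(z_2)}{g(x)h(y)}-2\varphi(\zeta)+2\psi(s).
$$

At $\tau=0$ we have $s\le\sigma'$. The first term of $Z$ is then at least $-2C(s-\zeta)$, where $C$ is a Lipschitz constant for $\log(g_0+\e)$ and $\log(h_0+\e)$. As $\delta\to0$, the method of images shows that at $\tau=0$ we have $\varphi'\to+\infty$ uniformly on $[-\sigma',\sigma']$, and $\psi-\varphi\to0$ locally uniformly on $(\alpha,R)$. Hence $Z\ge-\rho_\delta$ at $\tau=0$, where $0\le\rho_\delta\to0$.

We claim that $Z\ge-\rho_\delta$ for all $\tau\le t$. Note that $Z\to\infty$ as $g(x)h(y)\to0$. So if the claim fails, then for some $\nu>0$ the function $Z+\nu\tau$ attains a minimum below $-\rho_\delta$. At this point $\tau>0$ and $\partial_\tau Z\le-\nu$. Also $s>0$, because $s=0$ forces $\alpha=-R$, and then $Z\ge0$.

At the minimum put
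$$
\xi_1=\nabla\log a(z_1),\quad\xi_2=\nabla\log b(z_2),\quad\eta_1=\nabla\log g(x),\quad\eta_2=\nabla\log h(y),
$$
and let $X=\frac12(\xi_1-\xi_2)\cdot e$ and $Y=\frac12(\eta_1-\eta_2)\cdot e$. Varying $m$ and $e$ gives
$$
\xi_1+\xi_2=\eta_1+\eta_2,\qquad\zeta(\xi_1-\xi_2)^\perp=s(\eta_1-\eta_2)^\perp,
$$
where $\perp$ denotes the component orthogonal to $e$. Since $|\zeta|\le s$, it follows that
\begin{equation}\label{gradients}
|\xi_1|^2+|\xi_2|^2-|\eta_1|^2-|\eta_2|^2\ge2(X^2-Y^2).
\end{equation}
Next, $\partial_\zeta Z=2(X-\varphi')$ and $\partial_sZ=2(\psi'-Y)$, where $\varphi$ is evaluated at $\zeta$ and $\psi$ at $s$. There are three cases.
\begin{enumerate}
\item If $|\zeta|<s$, then $X=\varphi'$ and $Y=\psi'$.
\item If $\zeta=s$, then $X=\varphi'-\theta$ and $Y=\psi'-\theta$ for some $\theta\ge0$.
\item If $\zeta=-s$, then $X=\varphi'+\theta$ and $Y=\psi'-\theta$ for some $\theta\ge0$.
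\end{enumerate}
In these cases $(X^2-Y^2)-(\varphi'^2-\psi'^2)$ equals $0$, $2\theta(\psi'-\varphi')$ and $2\theta(\psi'+\varphi')$ respectively. By \eqref{slopes},
\begin{equation}\label{XY}
X^2-Y^2\ge\varphi'^2-\psi'^2 .
\end{equation}

Now take second variations, moving $m$ in $n-1$ orthonormal directions perpendicular to $e$, and moving $(s,\zeta)$ in the direction $(1,1)$, or $(1,-1)$ in case (3). All these variations are two-sided. Their sum gives
\begin{equation}\label{second}
\Delta\log a(z_1)+\Delta\log b(z_2)-\Delta\log g(x)-\Delta\log h(y)\ge2\varphi''-2\psi''.
\end{equation}
We have $\partial_\tau\log a\ge\Delta\log a+|\nabla\log a|^2-W$. The same holds for $b$, and it holds with equality for $g$ and $h$. Also $\partial_\tau\varphi=\varphi''+\varphi'^2$, and likewise for $\psi$. So \eqref{gradients}, \eqref{XY}, \eqref{second} and the convexity of $W$ give
$$
\partial_\tau Z\ge W(x)+W(y)-W(z_1)-W(z_2)\ge0 .
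$$
This contradiction proves the claim.

Take $\tau=t$ and $\zeta=-s$. Let $\delta\to0$ and then $\e\to0$. Finally let $g_0,h_0$ tend to the point masses at $x',y'$, and let $\sigma\to s'$.
\end{proof}

We will use the proposition in integrated form. Suppose that $g,h\ge0$ vanish outside $\Omega_+,\Omega_-$ respectively, and that $K_t(-s,s')/K_t^\alpha(s,s')\ge\kappa\geq 0$ whenever $2s$ and $2s'$ are distances from a point of $\{g>0\}$ to a point of $\{h>0\}$. Multiplying by $g(x)g(x')h(y)h(y')$ and integrating, we get
\begin{equation}\label{integrated}
\langle g,P_th\rangle^2\ge\kappa^2\,\langle g,P_t^+g\rangle\,\langle h,P_t^-h\rangle .
\end{equation}

\subsection{The dimension-free estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Scale so that $D=1$, and write $M=k^2$ and $\gamma=\Real\lambda-\lambda_0$.

Suppose first that $k\ge\frac72$. Use \eqref{integrated} with $\Omega_\pm=\Omega$ and $\alpha=-R$, together with Lemma \ref{interval}(3) and the inequality $\langle g,P_tg\rangle\ge e^{-t\E(g)}$ for $\|g\|=1$. Letting $R\to\frac12$, we obtain
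$$
\Theta(t)\ge2\Big(\frac1{2t}-1\Big)e^{-1/4t}\qquad(0<t\le\tfrac12).
$$
Theorem \ref{reduction} with $t=1/(2k)$ gives
$$
\gamma\ge2k\log\big(1+2(k-1)e^{-k}\big).
$$
Here $x=2(k-1)e^{-k}\le5e^{-7/2}<0.16$, so $\log(1+x)\ge0.92\,x$. Therefore
$$
\gamma\ge3.68\,k(k-1)e^{-k}\ge32\,e^{-k}>3\pi^2e^{-k}.
$$

Now suppose that $k\le\frac72$. The span of $u_0$ and an eigenfunction for $\lambda$ is invariant under $-L$, and the trace of $-L$ on it is $\lambda_0+\lambda$. Compute this trace in an orthonormal basis and take real parts. By \eqref{form}, the inequality $q\ge W$ and Ky Fan's minimum principle,
$$
2\lambda_0+\gamma\ge E_0+E_1 .
$$
By [AC] (by [La] if $n=1$) we have $E_1-E_0\ge3\pi^2$. With \eqref{domination} this gives $\gamma\ge3\pi^2-2k^2$. The function $3\pi^2(1-e^{-k})-2k^2$ is concave, zero at $k=0$ and positive at $k=\frac72$. Hence $\gamma\ge3\pi^2e^{-k}$ in this range also.
\end{proof}

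\subsection{The second term}

Two functions whose supports are almost a diameter apart must be confined to thin regions, and this costs energy. The parameter $\alpha$ in Proposition \ref{four} lets us account for that cost.

\begin{prop}\label{refined}
Let $D=1$. There are positive constants $t_n$ and $C_n$, depending only on $n$, such that for $0<t<t_n$,
$$
\log\Theta(t)\ge-\frac1{4t}+3\Big(\frac{\pi^2}{4t}\Big)^{1/3}-C_n\log\frac1t .
$$
\end{prop}

\begin{proof}
Assume $W\ge0$, and let $g,h$ be as in the definition of $\Theta$. For $f\neq0$ put
$$
\Ray(f)=\E(f)/\|f\|^2,\qquad\F(f)=\log\|f\|^2-t\Ray(f).
$$
Among nonzero $g_1,h_1\in H^1_0(\Omega)$ with $0\le g_1\le g$ and $0\le h_1\le h$, we maximize
\begin{equation}\label{functional}
\F(g_1)+\F(h_1)+d,\qquad d=\dist(\supp g_1,\supp h_1).
\end{equation}
Here $\supp$ is the essential support. A maximizing sequence is bounded in $H^1_0$ and bounded away from zero in $L^2$, and $d$ is upper semicontinuous under $L^2$ convergence. So a maximizer exists. Comparison with $(g,h)$ gives
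\begin{equation}\label{start}
\F(g_1)+\F(h_1)\ge-t\big(\E(g)+\E(h)\big)-1 .
\end{equation}
Shrinking a support does not decrease $d$, so
\begin{equation}\label{maximal}
\F(f)\le\F(g_1)\quad\text{for all nonzero } f\in H^1_0(\Omega)\text{ with }0\le f\le g_1 .
\end{equation}
The same holds for $h_1$.

\emph{Step 1: both functions have mass near a closest pair of points.} Tile $\R^n$ by closed cubes of diameter $t$. Call a cube heavy for $g_1$ if the integral of $g_1^2$ over it is at least $t^{n+3}\|g_1\|^2$. Let $\Sigma_+$ be the union of these cubes, and define $\Sigma_-$ in the same way from $h_1$. Only $O_n(t^{-n})$ cubes meet $\Omega$, so the fraction of $\|g_1\|^2$ outside $\Sigma_+$ is $O_n(t^3)$. Put
$$
\vartheta=\tfrac\pi2\min\{1,t^{-1}\dist(\cdot,\Sigma_+)\},\qquad f_1=g_1\cos\vartheta,\qquad f_2=g_1\sin\vartheta .
$$
Then $r=\|f_2\|^2/\|g_1\|^2=O_n(t^3)$, and
$$
\E(f_1)+\E(f_2)=\E(g_1)+\int|\nabla\vartheta|^2g_1^2\le\E(g_1)+O_n(t)\|g_1\|^2 .
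$$
If $r>0$, then \eqref{maximal} gives $t(\Ray(f_2)-\Ray(g_1))\ge\log r$. With the convention that $r\log\frac1r=0$ for $r=0$, it follows that
$$
(1-r)\,t\big(\Ray(f_1)-\Ray(g_1)\big)\le O_n(t^2)+r\log\tfrac1r=O_n(t^2).
$$
Thus $\F(f_1)\ge\F(g_1)-O_n(t^2)$, and $f_1$ is supported within distance $t$ of $\Sigma_+$. Cut off $h_1$ in the same way. If $\dist(\Sigma_+,\Sigma_-)\ge d+3t$, the two cutoffs would increase \eqref{functional} by at least $t-O_n(t^2)$, which is impossible for small $t$. So there are heavy cubes $J_+$ for $g_1$ and $J_-$ for $h_1$ such that
\begin{equation}\label{close}
|x-y|\le d+5t\qquad(x\in J_+,\ y\in J_-).
\end{equation}
Let $g_2=g_1\mathbf 1_{J_+}$ and $h_2=h_1\mathbf 1_{J_-}$.

\emph{Step 2: the right side of \eqref{integrated}.} Let $\Omega_+$ and $\Omega_-$ be the open $t$-neighborhoods in $\Omega$ of $\supp g_1$ and $\supp h_1$. Then $g_1\in H^1_0(\Omega_+)$. For $f\in H_0^1(\Omega)$ with $0\le f\le g_1$, differentiate $\F(g_1-\e f)$ at $\e=0$. By \eqref{maximal},
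$$
\E(g_1,f)\le\mu\langle g_1,f\rangle,\qquad\text{where }\mu=\Ray(g_1)+1/t .
$$
Apply this to $f=\max(g_1-v,0)$, where $v=e^{\mu\tau}P^+_\tau g_1$. We get
$$
\tfrac12\tfrac d{d\tau}\|f\|^2=\E(v,f)-\mu\langle v,f\rangle\le-\E(f)+\mu\|f\|^2\le\mu\|f\|^2 .
$$
Since $f=0$ at $\tau=0$, we conclude that $P_\tau^+g_1\ge e^{-\mu\tau}g_1$. By the Cauchy--Schwarz inequality,
$$
\langle g_2,P_t^+g_2\rangle=\|P^+_{t/2}g_2\|^2\ge\frac{\langle g_2,P^+_{t/2}g_1\rangle^2}{\|g_1\|^2}\ge t^{2n+6}e^{-\mu t}\|g_1\|^2=t^{2n+6}e^{\F(g_1)-1}.
$$
The same holds for $h_2$. Let $\kappa$ be any constant admissible in \eqref{integrated} for $g_2,h_2$. Using \eqref{start}, we obtain
\begin{equation}\label{almost}
\langle g,P_th\rangle\ge\langle g_2,P_th_2\rangle\ge\kappa\,e^{-3/2}\,t^{2n+6}\,e^{-\frac t2(\E(g)+\E(h))}.
\end{equation}

\emph{Step 3: the constant $\kappa$.} By \eqref{close} we need only consider $d\le2s,2s'\le\min(1,d+5t)$. If $d\le\frac12$, take $\alpha=-R$ and let $R\to\infty$. The ratio of kernels tends to $e^{-ss'/t}$, so we may take $\kappa=e^{-1/(9t)}$. This is more than is required.

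If $d>\frac12$, take $R=\frac12+2t$ and $\alpha=\frac d2-2t$. This is allowed since $\dist(\Omega_+,\Omega_-)\ge d-2t$. The length $\ell=R-\alpha=\frac{1-d}2+4t$ lies in $[4t,\frac13]$. The eigenfunction expansion gives
$$
K_t^\alpha(s,s')\le\frac2\ell\sum_{j\ge1}e^{-\pi^2j^2t/\ell^2}\le\Big(\frac2\ell+\frac1{\sqrt{\pi t}}\Big)e^{-\pi^2t/\ell^2}\le\frac1te^{-\pi^2t/\ell^2}.
$$
The reflection principle at the two endpoints gives
$$
\frac{K_t(-s,s')}{\Gamma(s+s')}\ge1-e^{-(R+s)(R-s')/t}-e^{-(R-s)(R+s')/t}\ge1-\frac2e .
$$
Since $s+s'\le1-2\ell+13t$, we may take
$$
\log\kappa=-\frac1{4t}+\frac{\ell(1-\ell)}t+\frac{\pi^2t}{\ell^2}-C\log\frac1t
$$
with an absolute constant $C$. If $\ell\le\sqrt t$, the arithmetic--geometric mean inequality gives
$$
\frac{\ell(1-\ell)}t+\frac{\pi^2t}{\ell^2}\ge\frac\ell{2t}+\frac\ell{2t}+\frac{\pi^2t}{\ell^2}-1\ge3\Big(\frac{\pi^2}{4t}\Big)^{1/3}-1 .
$$
If $\ell>\sqrt t$, the left side is at least $\frac23t^{-1/2}$, which is larger for small $t$. The proposition now follows from \eqref{almost}.
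\end{proof}

\subsection{The Sturm--Liouville problem}

Let $I=(-\frac12,\frac12)$. In one dimension $A$ is a gradient, so $L$ is conjugate to $d^2/dx^2-V$. Hence $G_1(k)$ is the infimum of the gap $\mu_1-\mu_0$ of the Dirichlet problems
\begin{equation}\label{SL}
-v''+(W+U)v=\mu v\ \text{ on }I,\qquad W\text{ bounded and convex},\quad0\le U\le k^2 .
\end{equation}
Furthermore,
\begin{equation}\label{monotone}
G_{n+1}(k)\le G_n(k).
\end{equation}
To see this, pass from $\Omega$ to $\Omega\times(0,\e)$, and replace $A$ and $q$ by $\theta A$ and $W+\theta^2(q-W)$, where $\theta=D/\sqrt{D^2+\e^2}$. This preserves $k$. Separate variables and let $\e\to0$, using Lemma \ref{approx} on $\Omega$.

\begin{proof}[Proof of Theorem \ref{asym}]
The lower bound follows from Theorem \ref{reduction} and Proposition \ref{refined} with $D=1$ and $t=1/(2k)$.

For the upper bound we may take $n=1$, by \eqref{monotone}. Put $\ell=(\pi^2/2k^2)^{1/3}$ and $r=\frac12-\ell$, and consider \eqref{SL} with
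\begin{equation}\label{well}
W=0,\qquad U=k^2\,\mathbf 1_{(-r,r)}.
\end{equation}
By domain monotonicity $0<\mu_0\le\pi^2/\ell^2$. For large $k$ the first eigenfunction $v_0$, which is even, can be normalized to equal $\cosh\nu x$ on $[-r,r]$, where $\nu=\sqrt{k^2-\mu_0}$. Let $f=\tanh\nu x$ on $[-r,r]$, extended continuously by constants. Since $f$ is odd,
$$
\mu_1-\mu_0\le\frac{\int f'^2v_0^2}{\int f^2v_0^2}\le\frac{2\nu}{\int_{-r}^r\sinh^2\nu x\,dx}\le16k^2e^{-\nu(1-2\ell)}
$$
for large $k$. Now $\pi^2/\ell^2=2k^2\ell$, so $\nu\ge k\sqrt{1-2\ell}$. Therefore
$$
\nu(1-2\ell)\ge k(1-2\ell)^{3/2}\ge k-3k\ell=k-3(\pi^2k/2)^{1/3},
$$
which gives the upper bound.
\end{proof}

\subsection{Failure of the exact comparison}

Let $v_0>0$ and $v_1$ be the first two normalized eigenfunctions of \eqref{SL}, and let $f=v_1/v_0$. The Wronskian $v_0^2f'$ vanishes at both endpoints. Its derivative $-(\mu_1-\mu_0)v_0v_1$ changes sign exactly once. So we may choose the sign of $v_1$ so that $f'>0$ on $I$. Then $\{f^2<1\}$ is a nonempty interval $(x_-,x_+)$. It is not all of $I$, since $\int(f^2-1)v_0^2=0$.

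The following lemma uses the first variation arguments of Lavine [La] and of Ashbaugh, Harrell and Svirsky [AHS].

\begin{lem}\label{minimizer}
The infimum $G_1(k)$ is attained by a pair $(W,U)$ with $W$ affine and $U=0$ almost everywhere on $\{f^2>1\}$.
\end{lem}

\begin{proof}
The derivative of the gap when the potential is varied in a direction $\dot V$ is $\int\dot V(f^2-1)v_0^2$. First restrict to convex $W$ with $W(0)=0$ and Lipschitz constant at most $j$. A minimizer exists by compactness and Lemma \ref{approx}. Let $l$ be the affine function equal to $W$ at $x_\pm$. Then $(l-W)(f^2-1)\le0$. Moving $W$ toward $l$ would decrease the gap unless $W=l$, so $W$ is affine.

By rescaling to the Airy operator on a half-line, the gap of the potential $\theta x$ grows like $|\theta|^{2/3}$. Adding $U$ changes the gap by at most $k^2$. Hence the slopes of the minimizers stay bounded as $j\to\infty$. Since bounded convex functions are bounded pointwise limits of Lipschitz ones, a subsequence converges to a minimizer for $G_1(k)$. Finally, if $U$ did not vanish on $\{f^2>1\}$, decreasing it there would decrease the gap.
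\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
By \eqref{monotone} we may take $n=2$. Take the minimizer of Lemma \ref{minimizer}, and put $H_1=-\partial_x^2+W+U$. After a reflection we may assume that $x_+<\frac12$. On $J=(x_+,\frac12)$ we have $f>1$ and $U=0$, and $v_0,v_1$ are smooth there.

Fix real $a,b\in C_c^\infty(J)$ with $|a|\le k/4$. The rectangle $I\times(0,\pi\e)$ has diameter $D_\e=(1+\pi^2\e^2)^{1/2}$. Write its points as $(x,\e\eta)$, and define $L_\e$ on it by the data
$$
A=\big(2a(x)\cos\eta,\ \tfrac23\e\,b(x)\sin\eta\big),\qquad q=W+D_\e^{-2}U .
$$
For small $\e$, condition \eqref{hyp} holds with $M=k^2/D_\e^2$. On the fixed rectangle $I\times(0,\pi)$ the operator $-L_\e-\e^{-2}$ becomes
$$
\mathcal L_\e=H_1+\e^{-2}(-\partial_\eta^2-1)+\mathcal A-\pi^2\e^2D_\e^{-2}U,
$$
where
$$
\mathcal A=2\cos\eta\,(2a\partial_x+a')+\tfrac23b\,(2\sin\eta\,\partial_\eta+\cos\eta)
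$$
is skew-symmetric and independent of $\e$. Direct computation gives
\begin{equation}\label{coupling}
\mathcal A\big(v(x)\sin\eta\big)=(\mathcal Tv)\sin2\eta,\qquad\mathcal Tv=2av'+(a'+b)v .
\end{equation}

Let $\Pi$ be the orthogonal projection onto the functions $v(x)\sin\eta$, and let $C$ be large. For $F_\e$ bounded in $L^2$, the functions $(\mathcal L_\e+C)^{-1}F_\e$ are bounded in $H^1_0$, and their components in $\ker\Pi$ tend to zero. Also $\Pi\mathcal A\Pi=0$ by \eqref{coupling}. Testing against $v(x)\sin\eta$ and arguing as in Lemma \ref{approx}, we find that $(\mathcal L_\e+C)^{-1}\to(H_1+C)^{-1}\Pi$ in norm. Thus, for $i=0,1$, the operator $\mathcal L_\e$ has a simple real eigenvalue $\mu_i(\e)\to\mu_i$, whose eigenfunction tends to $v_i\sin\eta$ in $L^2$. The principal eigenvalue is $\mu_0(\e)$.

Put $z_i=(\mathcal Tv_i)\sin2\eta$. Using \eqref{coupling} and $Uz_i=0$, we compute
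$$
(\mathcal L_\e^*-\mu_i)\Big(v_i\sin\eta+\frac{\e^2}3z_i\Big)=\e^2\Big(\frac13(H_1-\mu_i-\mathcal A)z_i-\frac{\pi^2}{D_\e^2}Uv_i\sin\eta\Big).
$$
Pair this with the eigenfunction of $\mathcal L_\e$. The function $(H_1-\mu_i)z_i$ is orthogonal to $v_i\sin\eta$, and $-\langle\mathcal Az_i,v_i\sin\eta\rangle=\|z_i\|^2$. Hence
$$
\mu_i(\e)=\mu_i+\e^2\Big(\frac13\int_I(\mathcal Tv_i)^2-\pi^2\int_IUv_i^2\Big)+o(\e^2).
$$
It follows that
\begin{equation}\label{expansion}
G_2(k)\le G_1(k)+\e^2\Big(\frac13\int_I\big[(\mathcal Tv_1)^2-(\mathcal Tv_0)^2\big]+\pi^2k^2+\pi^2G_1(k)\Big)+o(\e^2).
\end{equation}

Given $a$, define $b\in C_c^\infty(J)$ by the requirement $\mathcal Tv_0=-2aff'v_0/(f^2-1)$. Since $\mathcal Tv_1=f\,\mathcal Tv_0+2af'v_0$, we get
$$
(\mathcal Tv_1)^2-(\mathcal Tv_0)^2=-\frac{4a^2f'^2v_0^2}{f^2-1}.
$$
The function $f^2-1$ has a simple zero at $x_+$, where $f'v_0\ne0$. So $f'^2v_0^2/(f^2-1)$ is not integrable on $J$. Take $a=k/4$ on a sufficiently large compact subinterval of $J$. Then the coefficient of $\e^2$ in \eqref{expansion} is negative, and $G_2(k)<G_1(k)$.
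\end{proof}

\section{\bf Special cases: Incompressible and nearly gradient drifts}

If $\dv B=0$ and $c$ is convex, then \eqref{hyp} holds with $W=c$ and $M=\frac14\sup|B|^2$. One might expect incompressibility to prevent an exponentially small gap. It does not.

\begin{thm}\label{incompressible}
If $\dv B=0$ and $c$ is convex, then
$$
\Real\lambda-\lambda_0\ge\frac{3\pi^2}{D^2}\exp\Big(-\frac D2\sup|B|\Big).
$$
For $n\ge2$, Theorem \ref{asym} remains true when the infimum defining $G_n(k)$ is restricted to $c=0$ and smooth divergence-free $B$ with $\frac D2\sup|B|\le k$.
\end{thm}

\begin{proof}
Only the upper bound in the second statement needs proof. Let $a$ be smooth on $\bar I$ with $\sup|a|<k$. On $I\times(0,\e)^{n-1}$ take the shear flow $B=2a(x_1)e_2$ and $c=0$. It is admissible for small $\e$, and $V=a^2$. Conjugating by $e^\phi$ with $\phi=a(x_1)x_2$ replaces the data by
$$
A-\nabla\phi=-a'x_2\,e_1,\qquad q_\phi=a^2-a'^2x_2^2 .
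$$
So \eqref{form} differs from the form of $-\Delta+a^2$ by at most $C\e(\|\partial_1u\|+\|u\|)(\|\partial_1v\|+\|v\|)$.

The form of the symmetric operator $-\Delta+a^2-(n-1)\pi^2\e^{-2}+1$ dominates $\|\partial_1u\|^2+\|u\|^2$. The perturbation therefore changes its inverse by $O(\e)$ in norm. For small $\e$ its first three eigenvalues are those of $-d^2/dx^2+a^2+1$ on $I$. Hence $L$ has an eigenvalue $\lambda$ for which $\lambda-\lambda_0$ tends to the gap of $-d^2/dx^2+a^2$. Finally let $a^2$ tend to the double well \eqref{well}.
\end{proof}

The estimate can also be expressed through $V$ and $d\beta$, which are invariant under conjugation. Let $|d\beta|$ denote the operator norm of the matrix $(\partial_iB_j-\partial_jB_i)$.

\begin{thm}
Let $B\in C^2(\bar\Omega)$ with $|d\beta|\le F$, and suppose that $W\le V\le W+M_0$ for a bounded convex $W$. Then
$$
\Real\lambda-\lambda_0\ge\frac{3\pi^2}{D^2}\exp\Big(-D\sqrt{M_0+\tfrac1{16}F^2D^2}\,\Big).
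$$
\end{thm}

\begin{proof}
Put the origin in $\Omega$ and let $\phi(x)=\int_0^1A(\theta x)\cdot x\,d\theta$. Then
$$
A_j-\partial_j\phi=\int_0^1\theta\sum_ix_i\,(\partial_iA_j-\partial_jA_i)(\theta x)\,d\theta ,
$$
so $|A-\nabla\phi|\le FD/4$. By \eqref{gauge}, the operator $e^{-\phi}Le^\phi$ satisfies \eqref{hyp} with the convex function $W-F^2D^2/16$ and with $M=M_0+F^2D^2/16$. Apply Theorem \ref{main}.
\end{proof}

\section{\bf Further remarks}

The divergence of $B$ is the only derivative of the coefficients that appears in Theorem \ref{main}. For $n\ge2$ it cannot be replaced by a H\"older norm of $B$. On $I\times(0,\e)^{n-1}$ take $c=0$ and $B=-\nabla\big(U(x_1)x_2^2\big)$, with $U$ smooth. Then $L$ is conjugate to $\Delta-V$, where $V=U+O(\e^2)$. As $\e\to0$ its gap tends to that of $-d^2/dx^2+U$, which is as small as we wish for a suitable double well $U$. On the other hand $B=O(\e)$ and $\nabla B=O(1)$, so the $C^\alpha$ norm of $B$ tends to zero for every $\alpha<1$.

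We have not determined $G_n(k)$ exactly for $k>0$. By Theorem \ref{strict}, when $n\geq2$ it is smaller than the gap of every one-dimensional problem in the same class. The operators used to prove this are nonsymmetric, and we do not know whether the interval is extremal among operators with $B=0$. We also do not know whether the error term in Theorem \ref{asym} is uniform in $n$. The leading term is uniform by Theorem \ref{main}, and the dimension enters only through the count of cubes in Proposition \ref{refined}.

\end{document}
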